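\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fr}{\mathrm{Frob}}

\title{Differential independence of unit root $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Dwork's unit root $L$-functions $L_k(T)$, their dilates $L_k(p^aT)$ and all the derivatives of these are algebraically independent, as $k$ runs over the positive multiples of a fixed integer, which is often $1$. The theorem holds for the Legendre family and the universal elliptic curves, and for pure sheaves with irreducible monodromy of type $A_n$ $(n\ge2)$, $D_{2n+1}$ or $E_6$, such as the Kloosterman sheaves of odd rank in odd characteristic. We prove the same for the characteristic series of $U_p$ on overconvergent modular forms.
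\end{abstract}

\maketitle

\section{Introduction}

This paper is about the algebraic and differential relations among unit root $L$-functions. We begin with the definitions and the problem.

\subsection{Unit root $L$-functions}\label{def}
The following notation is used throughout:
\begin{itemize}
\item $q$ : a power of a prime $p$, and $\ell$ : a prime different from $p$;
\item $\Qb$ : the field of algebraic numbers, with fixed embeddings into $\C$, $\C_p$ and $\Qb_\ell$;
\item $v$ : the valuation of $\C_p$ with $v(q)=1$;
\item $\Gamma_E=\Gal(\Qb/E)$ for a subfield $E$ of $\Qb$;
\item $\theta=T\,d/dT$.
\end{itemize}

Let $X$ be a smooth geometrically connected variety over $\F_q$, and $\cL$ a lisse $\Qb_\ell$-sheaf of rank $r$ on $X$. We assume:
\begin{itemize}
\item[(H1)] there is an integer $\kappa$ such that, for every $x\in X(\F_{q^n})$, each eigenvalue $\alpha$ of $\Fr_x$ is algebraic, is a unit at the finite places not above $p$, and has all complex absolute values equal to $q^{n\kappa/2}$;
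\item[(H2)] the multiset of the $r$ slopes $v(\alpha)/n$ does not depend on $x$.
\end{itemize}
The cohomology of a smooth projective family satisfies (H1), and it satisfies (H2) on a dense open set. Let $\bar s$ be the mean of the slopes. Fix one slope $s$, and put for $k\in\Z$
$$
S_k(n)=\sum_{x\in X(\F_{q^n})}\ \sum_{v(\alpha)=ns}\alpha^k,\qquad
L_k(T)=\exp\Big(\sum_{n\ge1}S_k(n)\frac{T^n}{n}\Big).
$$
For $s=0$ these are the unit root $L$-functions. Dwork conjectured that they are $p$-adically meromorphic for families of varieties \cite{Dw73}, after treating the Legendre family \cite{Dw71}. Wan proved the conjecture for all slopes \cite{Wa99,Wa00a,Wa00b}.

\subsection{The independence problem}
The $L$-function of $\cL$ itself is rational. The functions $L_k$ are expected to be transcendental, but there are few results on their nature. Emerton and Kisin described the zeros and poles in the closed unit disc \cite{EK01}, and Haessig and Sperber computed them for toric exponential sums \cite{HS17}. The closest earlier result is due to Liu and Wan \cite{LW18}. They constructed geometric representations of rank one whose $L$-functions have infinitely many poles, and thereby showed that a unit root $L$-function need not be rational.

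For complex $L$-functions much more than transcendence is known. Answering a question of Hilbert, Ostrowski proved that $\zeta(z)$ satisfies no algebraic difference-differential equation \cite{Os20}, and Voronin proved the differential independence of Dirichlet $L$-functions \cite{Vo75}. With $T=q^{-z}$, a shift of $z$ is a dilation of $T$. This leads to the following definition.

\begin{definition}
Let $\cK$ be the union of the fields $F((T))$, where $F$ runs over the finitely generated subfields of $\C_p$. A family $(f_k)$ in $\C_p[[T]]$ is \emph{free} if the series $\theta^bf_k(p^aT)$, for all $k$, all $a\in\Z$ and all $b\ge0$, are algebraically independent over $\cK$.
\end{definition}

The field $\cK$ contains $\C_p(T)$ and every series with coefficients in a number field. The problem is to decide whether the $L_k$ are free. It is the strong form of the non-rationality problem for unit root $L$-functions. We do not know of an earlier statement of it in this form, or of a published proof that any two unit root $L$-functions are algebraically independent.

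\subsection{Results and strategies}
Our general result needs one more hypothesis:
\begin{itemize}
\item[(H3)] the neutral component $G'$ of the geometric monodromy group of $\cL$ is almost simple and acts irreducibly.
\end{itemize}

\begin{theorem}\label{A}
Assume \textup{(H1)--(H3)} and $s\ne\bar s$. There is an integer $e\ge1$ with the following properties, where $k$ runs over the positive multiples of $e$.
\begin{enumerate}
\item If $G'$ is of type $A_n$ $(n\ge2)$, $D_{2n+1}$ $(n\ge2)$ or $E_6$, then the family $(L_k)$ is free.
\item For $G'$ of any type, the series $1$ and $\theta^b\log L_k(p^aT)$ $(a\in\Z,\ b\ge1)$ are linearly independent over $\cK$.
\end{enumerate}
One can take $e=1$ if the Frobenius eigenvalues of $\cL$ generate a torsion-free group.
\end{theorem}

The last condition holds after passing to a finite \'etale cover, on which all the eigenvalues are $\ell$-adically close to $1$.

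\begin{corollary}\label{Kl}
Let $r\ge3$ be odd and $p\nmid2r$. The unit root $L$-functions $L_k$ $(k\ge1)$ of the Kloosterman sheaf of rank $r$ on $\mathbb G_m$ are free.
\end{corollary}

Dwork's original examples are of type $A_1$, and they require a different argument. For $N\ge5$ prime to $p$, let $D_k(T)$ be the characteristic series of $U_p$ on overconvergent modular forms of weight $k$ and tame level $\Gamma_1(N)$.

\begin{theorem}\label{B}
Each of the following families is free when $k$ runs over the positive even integers. It is free for $k$ running over all positive integers under the condition in brackets.
\begin{enumerate}
\item The unit root $L$-functions $L_k$ of the ordinary locus of the Legendre family, for $p$ odd. \textup{[}$q\equiv1\bmod4$.\textup{]}
\item The unit root $L$-functions $L_k$ of the ordinary locus of $Y_1(N)$. \textup{[}$N\nmid2(q^n+1)$ for all $n$.\textup{]}
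\item The series $D_k$. \textup{[}$N\nmid2(p^n+1)$ for all $n$.\textup{]}
\end{enumerate}
\end{theorem}

For elliptic curves, $L_0(T)$ and $L_k(T)L_{-k}(q^kT)$ are rational functions. Under the conditions in brackets, these identities therefore account for all the algebraic difference-differential relations among the $L_k$ with $k\in\Z$.

The proofs use no $p$-adic analysis. The coefficients of $L_k$ are algebraic numbers, so a relation over $\cK$ remains true after conjugation by an open subgroup of $\Gamma_\Q$. Conjugation replaces the eigenvalues of slope $s$ by other eigenvalues, and we show that the conjugates of the $L$-functions are Zariski dense.

In Theorem \ref{A} we isolate the contribution $y_K$ of the points whose eigenvalues generate a given field $K$ of maximal degree. The Galois group moves these contributions independently, which turns a polynomial relation into a multilinear one. The series $y_K$ have long gaps, which reduces a linear relation over power series to one with constant coefficients. To exclude the latter, we choose degrees in which the complex arguments of the eigenvalues are nearly proportional to their $p$-adic slopes. By (H2), all points then contribute almost the same complex number, and nothing can cancel. In Theorem \ref{B} we instead look at the first coefficient in which a given prime ramifies, and we count primes.

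\subsection{Further problems}
The types in Theorem \ref{A} (1) are those whose Weyl group has trivial centre. For the other types, which include the symplectic groups and the Kloosterman sheaf of rank two, we obtain only Theorem \ref{A} (2) and Theorem \ref{B}. The obstacle is that a field $K$ then has quadratic twists, which the Galois group cannot move independently of $K$.

The integer $e$ cannot always be $1$. The exterior product of $\cL$ with an Artin--Schreier sheaf on $\mathbb A^1$ satisfies (H1)--(H3) and has $L_k=1$ for $p\nmid k$. We do not know whether $e=1$ works on every curve. Finally, a meromorphic member of a free family has infinitely many zeros or infinitely many poles, but our method does not tell which.

\subsection{Structure of this paper}
Section \ref{series} contains lemmas on power series. Section \ref{fields} studies the fields generated by Frobenius eigenvalues, and Section \ref{parts} the series $y_K$. Theorem \ref{A} is proved in Section \ref{proofA} and Theorem \ref{B} in Section \ref{ell}. The appendix contains a counting lemma.

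\section{Relations among power series}\label{series}

In this section $S_k(n)$ are arbitrary algebraic numbers, with $k$ in a set of positive integers, and $f_k=\exp(\sum_nS_k(n)T^n/n)$.

\subsection{Logarithmic derivatives}
For a finite set $I$ of triples $(k,a,b)$ with $a\in\Z$ and $b\ge0$, put
\begin{equation}\label{y}
y(n)=\big(n^bp^{an}S_k(n)\big)_{(k,a,b)\in I},\qquad y=\sum_{n\ge1}y(n)T^n\in\Qb[[T]]^I.
\end{equation}
The components of $y$ are the series $\theta^{b+1}\log f_k(p^aT)$. Galois groups act on series through their coefficients.

\begin{lemma}\label{relation}
Suppose that $(f_k)$ is not free. Then there are a finite set $I$, a finitely generated field $F\subset\C_p$ and a nonzero polynomial $P\in F[[T]][Y_i:i\in I]$ with $P(y)=0$. The field $E=F\cap\Qb$ is a number field, and $P(\sigma y)=0$ for all $\sigma\in\Gamma_E$.
\end{lemma}

\begin{proof}
For some $m$, there are $m$ of the series $f_k(p^aT)$ which generate a differential field of differential transcendence degree less than $m$ over $\cK$. Their $m$ logarithmic derivatives lie in this field, so they are differentially dependent. This gives $P$. The last assertion holds because $\Gal(F\Qb/F)=\Gamma_E$.
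\end{proof}

We are free to enlarge $F$. The next lemma is a form of Hurwitz's recursion for solutions of algebraic differential equations \cite{Hu89}.

\begin{lemma}\label{first}
In Lemma \ref{relation}, after enlarging $F$, there are a nonzero $c\in F^I$ and an integer $n_0$ with the following property. If $n>n_0$ and $\sigma\in\Gamma_E$ fixes $y(m)$ for all $m<n$, then $c\cdot(\sigma y(n)-y(n))=0$.
\end{lemma}

\begin{proof}
Take $P$ of least degree. Then its gradient at $y$ is nonzero, say $cT^{n_0}+O(T^{n_0+1})$ with $c\ne0$. Adjoin the entries of $c$ to $F$. Since $\sigma y-y=O(T^n)$ and $2n>n+n_0$, the coefficient of $T^{n+n_0}$ in $P(\sigma y)-P(y)=0$ is $c\cdot(\sigma y(n)-y(n))$.
\end{proof}

For a vector $c$ indexed by $I$ we write $c_k(n)=\sum_{a,b}c_{(k,a,b)}n^bp^{an}$, so that $c\cdot y(n)=\sum_kc_k(n)S_k(n)$.

\begin{lemma}\label{dominant}
Let $c\in\C^I$ be nonzero and $\rho>0$. There is a sequence of real numbers $M(n)>0$ such that the limits $\gamma_k=\lim_{n\to\infty}c_k(n)\rho^{kn}/M(n)$ exist and are not all zero.
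\end{lemma}

\begin{proof}
Let $(\rho_0,b_0)$ be the lexicographically largest pair $(p^a\rho^k,b)$ with $c_{(k,a,b)}\ne0$. For each $k$ at most one triple attains it. Take $M(n)=n^{b_0}\rho_0^n$.
\end{proof}

\subsection{Sparse sequences}
The support of a vector of power series is the set of exponents which occur in one of its components. We call a sequence $(z_j)$ of such vectors \emph{sparse} if there is a constant $C$ with the following property: for every $L$, and all $j$ large in terms of $L$, each interval of length $L$ contains at most $C$ elements of the support of $z_j$.

\begin{lemma}\label{sparse}
Let $(z_j)$ be a sparse sequence in $\C_p[[T]]^I$. Suppose that $\lambda\cdot z_j=0$ for all $j$, where $\lambda\in\C_p[[T]]^I$ is nonzero. Then there is a nonzero $\lambda'\in\C_p[T]^I$ with $\lambda'\cdot z_j=0$ for all large $j$.
\end{lemma}

\begin{proof}
The components of $\lambda$ generate a free $\C_p[T]$-module. Let $\mu=(\mu_1,\dots,\mu_h)$ be a basis, and write $\lambda=\sum_l\mu_l\lambda_l'$ with $\lambda_l'\in\C_p[T]^I$. The sequence $z_j'=(\lambda_l'\cdot z_j)_l$ is sparse, and $\mu\cdot z_j'=0$. It suffices to show that $z_j'=0$ for large $j$.

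The map $u\mapsto\mu\cdot u$ is injective on the finite-dimensional space of polynomial vectors of degree at most $d$. Hence it is still injective modulo $T^{\varphi(d)}$ for some $\varphi(d)>d$. Suppose that $z_j'\neq0$, and let $n$ be its order. Then the support of $z_j'$ meets the open interval $(n+d,n+\varphi(d))$ for every $d\ge0$. Taking $d=0,\varphi(0),\varphi^2(0),\dots$, we find at least $m$ elements of the support in $[n,n+\varphi^m(0)]$. For $m>C$ and $j$ large, this contradicts sparseness.
\end{proof}

\section{Frobenius fields}\label{fields}

In Sections \ref{fields}--\ref{proofA} we assume (H1)--(H3) and $s\ne\bar s$. A \emph{point} means an integer $n=n(x)\ge1$ together with an element $x\in X(\F_{q^n})$.

\subsection{Settings}
Let $G$ be the arithmetic monodromy group of $\cL$. By (H3) and Schur's lemma, its neutral component $G^\circ$ is generated by $G'$ and scalars. We fix the following notation:
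\begin{itemize}
\item $e_0=[G:G^\circ]$, and $X^\circ\to X$ : the Galois cover with group $G/G^\circ$;
\item $A$ : a maximal torus of $G^\circ$, with a fixed Weyl chamber, and $W$ : the Weyl group;
\item $\chi_1,\dots,\chi_r$ : the weights of $A$ on $\cL$, which generate $X^*(A)$.
\end{itemize}
The groups $W$ and $\Gamma_\Q$ act on $A(\Qb)=\mathrm{Hom}(X^*(A),\Qb^\times)$, and the actions commute. Each $t\in A(\Qb)$ has a valuation $v(t)\in X_*(A)\otimes\Q$. For each point $x$ we choose a representative $\Fr_x\in G$. Then $\Fr_x^{e_0}$ is the Frobenius of a point of $X^\circ$. We choose $t_x\in A(\Qb)$ conjugate in $G^\circ$ to its semisimple part, with $v(t_x)$ dominant.

We use three known facts about a lisse sheaf with algebraic Frobenius eigenvalues on a smooth connected variety over a finite field.
\begin{itemize}
\item[(F1)] A power of its determinant is geometrically constant \cite[1.3.4]{De80}.
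\item[(F2)] Its Frobenius traces lie in one number field \cite[Th\'eor\`eme 3.1]{De12}.
\item[(F3)] For each valuation of $\Qb$ above $p$, its Newton polygon is constant on a dense open set. At every point the polygon lies on or above this generic one and has the same endpoints (\cite[Theorem 1.3.3]{DK17}, and \cite{Ke22} for the openness).
\end{itemize}

\begin{lemma}\label{basic}
\begin{enumerate}
\item There is a number field $E_0$ such that $\sigma t_x\in Wt_x$ for all $x$ and all $\sigma\in\Gamma_{E_0}$.
\item The numbers $v'(\chi_i(t_x))/n(x)$ form a finite set $\Sigma$, as $i$ and $x$ vary and $v'$ runs over the valuations of $\Qb$ above $p$ with $v'(q)=1$.
\item There is $\nu\in X_*(A)\otimes\Q$ such that $v(t_x)=e_0n(x)\nu$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $\Z[X^*(A)]^W$ separates the $W$-orbits. It is generated by the characters of finitely many representations of $G^\circ$. Apply (F2) to the corresponding sheaves on $X^\circ$.

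(2) By (1), the $v'$-slopes at $x$ depend only on the restriction of $v'$ to $E_0$. Now use (F3) and Noetherian induction.

(3) An irreducible representation of $G^\circ$ is a direct summand of a tensor construction on $\cL$, and the latter has constant slopes. By (F3), the sum of the squares of the slopes of a sheaf is strictly smaller at a point where the polygon is not the generic one. Hence every direct summand has constant slopes. If $\mu$ is its highest weight, its largest slope is $\langle\mu,v(t_x)\rangle/e_0n(x)$. The dominant weights span $X^*(A)\otimes\Q$, so (3) follows.
\end{proof}

Write $\nu=\nu_0+\nu_1$, where $\nu_1$ is $W$-invariant and $\nu_0$ lies in the reflection representation of $W$. This representation is faithful and absolutely irreducible. We have $\langle\chi_i,\nu_1\rangle=\bar s$ for all $i$. Put $\Phi=\{i:\langle\chi_i,\nu\rangle=s\}$. Then
\begin{equation}\label{nu}
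\langle\chi_i,\nu_0\rangle=s-\bar s\ne0\qquad(i\in\Phi).
\end{equation}
If $e_0$ divides $k$, then
\begin{equation}\label{Sk}
S_k(n)=\sum_{n(x)=n}g_k(t_x),\qquad\text{where}\quad g_k=\sum_{i\in\Phi}\chi_i^{k/e_0}.
\end{equation}

By (F1) there is $d_0\ge1$ such that $\det(t_x)^{d_0}$ is the $n(x)$-th power of a constant. The group $Z=\{\zeta\in A(\Qb)^W:\det(\zeta)^{d_0}=1\}$ is finite.

\begin{definition}\label{adm}
A positive multiple $e$ of $e_0$ is \emph{admissible} if $\zeta^{e/e_0}=1$ for every $\zeta\in Z$ of the form $t_xt_{x'}^{-m}$ with $n(x)=m\,n(x')$.
\end{definition}

The integer $e_0|Z|$ is admissible. Suppose that the Frobenius eigenvalues generate a torsion-free group. Then each $\Fr_x$ generates a connected algebraic group, so $e_0=1$ by Chebotarev's theorem, and $1$ is admissible. We will prove Theorem \ref{A} for every admissible $e$.

\subsection{Generic fields}
Let $E$ be a number field containing $E_0$, and put $K_x=E(\chi_1(t_x),\dots,\chi_r(t_x))$. By Lemma \ref{basic} (1), this is a Galois extension of $E$ of degree at most $|W|$. We call it a \emph{generic field} if its degree is $|W|$. In that case the formula $\sigma t_x=w_x(\sigma)^{-1}t_x$ defines an isomorphism $w_x:\Gal(K_x/E)\to W$.

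If $K_x$ is generic, then the coordinates of $t_x^m$ generate $K_x$ for every $m\ge1$. Indeed, they generate a Galois extension of $E$, so the stabilizer of $t_x^m$ is a normal subgroup of $W$. It fixes $\nu_0\ne0$, so it is trivial. Thus $K_x$ does not change when $x$ is viewed over a larger finite field.

The proof of the next proposition follows Chavdarov \cite{Ch97} and Prasad--Rapinchuk \cite{PR03}.

\begin{proposition}\label{generic}
There are generic fields $K_1,K_2,\dots$ with $K_i\cap K_j=E$ for $i\ne j$.
\end{proposition}

\begin{proof}
It suffices to find, for each number field $E'\supset E$, a point $x$ with $[E'K_x:E']=|W|$. By \cite[Proposition 2.17]{Dr12} there is a smooth connected curve $C\to X^\circ$ whose fundamental group has the same image in $G^\circ$ as that of $X^\circ$. Let $H$ be the split form of the adjoint group of $G^\circ$. We obtain a Zariski dense representation $\pi_1(C)\to H(\Qb_\ell)$.

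We use the following consequence of the theorems of L.~Lafforgue and Chin \cite{Ch04}; see \cite[Theorem 6.5, Proposition 6.6]{BHKT}. After enlarging $E'$, for every finite place $\lambda\nmid p$ of $E'$ there is a continuous Zariski dense representation $\rho_\lambda:\pi_1(C)\to H(E'_\lambda)$ which has the same semisimple Frobenius classes in $H(\Qb)$ as the given one.

For each conjugacy class $w$ of $W$, choose a prime $\ell_w\ne p$ which splits completely in $E'$, and a place $\lambda_w$ above it. We take the primes $\ell_w$ distinct. Since $H$ is simple, the image of $\rho_{\lambda_w}$ is open in $H(\Q_{\ell_w})$. These images are virtually pro-$\ell_w$, so the image of $\pi_1(C)$ in $\prod_wH(\Q_{\ell_w})$ is open.

Let $U_w$ be the set of $h\in H(\Q_{\ell_w})$ such that the centralizer of $h^{e_0}$ is an unramified maximal torus of type $w$. It is open and invariant under conjugation, and its closure contains $1$. By Chebotarev's theorem, some point of $C$ has its Frobenius in $\prod_wU_w$. Let $x$ be its image in $X$. The image $\bar t$ of $t_x$ in $H$ has trivial stabilizer in $W$, so the action of $\Gamma_{E'}$ on $W\bar t$ defines a homomorphism $\Gamma_{E'}\to W$. It maps a Frobenius element at $\lambda_w$ into the class $w$. A subgroup which meets every conjugacy class is the whole group. Hence $[E'K_x:E']=|W|$.
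\end{proof}

\section{The contribution of a generic field}\label{parts}

In this section we fix $E\supset E_0$, a sequence $(K_j)$ as in Proposition \ref{generic}, an admissible $e$, and a finite set $I$ of triples $(k,a,b)$ in which every $k$ is a positive multiple of $e$.

\subsection{The series $y_K$}
Let $\varepsilon=\sum_w\varepsilon_ww\in\Q[W]$ be the sum of the central idempotents of the faithful irreducible complex representations of $W$. It is invariant under $w\mapsto w^{-1}$ and under all automorphisms of $W$. It therefore defines a canonical $E$-linear projector $\varepsilon_K$ on each generic field $K$. Put
$$
S_{k,K}(n)=\sum_{n(x)=n,\ K_x=K}\varepsilon_K\,g_k(t_x)=\sum_{n(x)=n,\ K_x=K}\ \sum_{w\in W}\varepsilon_w\,g_k(wt_x).
$$
Define $y_K(n)$ and $y_K$ by \eqref{y}, with $S_{k,K}$ in place of $S_k$.

\begin{lemma}\label{periods}
There are sets $\Pi_j$ of positive integers, of bounded cardinality and with $\min\Pi_j\to\infty$, such that the support of $y_{K_j}$ is contained in $\bigcup_{m\in\Pi_j}m\Z$. In particular $(y_{K_j})$ is sparse.
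\end{lemma}

\begin{proof}
Fix $i\in\Phi$. To a point $x$ with $K_x=K_j$ attach the vector $u=(v'(\chi_i(t_x))/n(x))_{v'}$, indexed by the places of $K_j$ above $p$. At most $|\Sigma|^{[E:\Q]|W|}$ vectors occur. Given $u$, consider the integers $n$ for which some $\beta\in K_j^\times$ has valuations $nu$ above $p$, is a unit at the other finite places, and has all complex absolute values $q^{e_0n\kappa/2}$. They form a group $m_u\Z$, with $m_u\geq 1$, which contains $n(x)$. Let $\Pi_j$ be the set of the $m_u$.

Let $\beta_u$ be an element as above for $n=m_u$. By \eqref{nu}, the conjugates of $\chi_i(t_x)$ over $E$ do not all have the same valuation. Hence $\beta_u\notin E$. If $m_u\le L$, then the degree and the height of $\beta_u$ are bounded independently of $j$. There are finitely many such algebraic numbers, and each one outside $E$ lies in at most one $K_j$. So $\min\Pi_j>L$ for large $j$.
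\end{proof}

\subsection{Non-vanishing}
There are finitely many roots of unity of bounded degree. So for large $j$ every root of unity in $K_j$ lies in $E$.

\begin{proposition}\label{positive}
Let $K$ be a generic field all of whose roots of unity lie in $E$. Let $c\in\Qb^I$ be nonzero and $n_*\ge1$. Then $c\cdot y_K(n)\ne0$ for some multiple $n$ of $n_*$.
\end{proposition}

\begin{proof}
We consider only points $x$ with $K_x=K$. The \emph{type} of $x$ consists of $w_x$ and of the vectors $v'(t_x)/n(x)$, for the places $v'$ of $K$ above $p$. By Lemma \ref{basic} (2) there are finitely many types. Choose representatives $x_1,\dots,x_h$. We may assume that every $n(x_l)$ divides $n_*$. Put $u_l=t_{x_l}^{n_*/n(x_l)}$.

Let $x$ have the type of $x_l$, with $n(x)=mn_*$, and put $\zeta=t_xu_l^{-m}$. The coordinates of $\zeta$ have absolute value $1$ at every place of $K$. They are thus roots of unity, and so they lie in $E$. Since $\sigma\zeta=w_x(\sigma)^{-1}\zeta$ for $\sigma\in\Gamma_E$, the element $\zeta$ is fixed by $W$. Also $\det(\zeta)^{d_0}=1$. Hence $\zeta^{e/e_0}=1$ by Definition \ref{adm}. For $n=mn_*$ we obtain
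\begin{equation}\label{sum}
c\cdot y_K(n)=\sum_{l=1}^hN_l(n)\,C_l(n),\qquad C_l(n)=\sum_kc_k(n)\sum_{w}\varepsilon_w\,g_k(wu_l^m).
\end{equation}
Here $N_l(n)\ge0$ is the number of points $x$ of the type of $x_l$ with $n(x)=n$. These numbers are not all zero, because $x_1$ gives a point over $\F_{q^n}$ with the same field $K$.

Let $\Lambda\subset K^\times$ be the group generated by all the $\chi(u_l)$ with $\chi\in X^*(A)$. Define a homomorphism $\omega:\Lambda\to\Q$ by
$$
\omega(\beta)=v(\beta)-\frac1{|W|}\sum_{\sigma\in\Gal(K/E)}v(\sigma\beta).
$$
By Lemma \ref{basic} (3) we have $\omega(\chi(wu_l))=e_0n_*\langle\chi,w\nu_0\rangle$, which does not depend on $l$.

Now view $\Lambda$ in $\C^\times$, and let $\psi(\beta)=\beta/|\beta|$. If $\psi(\beta)=1$, then $\beta^2\in q^\Z$ by (H1), and so $\omega(\beta)=0$. By Kronecker's approximation theorem, every unitary character of $\Lambda$ which is trivial on the kernel of $\psi$ is a limit of powers $\psi^m$ with $m\to\infty$. So for each $\xi\in\mathbb R$ there is a sequence $m\to\infty$ along which
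$$
\psi(\beta)^m\longrightarrow\exp\big(\sqrt{-1}\,\xi\,\omega(\beta)/n_*\big)\qquad(\beta\in\Lambda).
$$
Along this sequence we have, for all $l$ and $k$,
\begin{equation}\label{limit}
q^{-kn\kappa/2}\sum_w\varepsilon_w\,g_k(wu_l^m)\longrightarrow\Psi(k\xi),\qquad
\Psi(\xi):=\sum_w\varepsilon_w\sum_{i\in\Phi}\exp\big(\sqrt{-1}\,\xi\langle\chi_i,w\nu_0\rangle\big).
\end{equation}

The reflection representation is faithful, so $\varepsilon\nu_0=\nu_0$. By \eqref{nu},
$$
\Psi'(0)=\sqrt{-1}\,|\Phi|\,(s-\bar s)\ne0.
$$
Thus $\Psi$ is a nonconstant trigonometric polynomial. By considering a frequency of largest absolute value, we see that the functions $\xi\mapsto\Psi(k\xi)$, for $k\ge1$, are linearly independent.

Take $M(n)$ and $\gamma_k$ from Lemma \ref{dominant} with $\rho=q^{\kappa/2}$. Choose $\xi$ such that $z=\sum_k\gamma_k\Psi(k\xi)$ is nonzero. By \eqref{limit}, $C_l(n)/M(n)\to z$ for every $l$. Hence all the $C_l(n)/z$ eventually have positive real part, and the sum \eqref{sum} is then nonzero.
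\end{proof}

\begin{corollary}\label{span}
For every $j_0$, the vectors $y_{K_j}$ with $j\ge j_0$ span $\C_p((T))^I$ over $\C_p((T))$.
\end{corollary}

\begin{proof}
Suppose not. By Lemmas \ref{sparse} and \ref{periods}, a nonzero polynomial vector $\lambda'$ satisfies $\lambda'\cdot y_{K_j}=0$ for all large $j$. Let $cT^i$ be a nonzero term of $\lambda'$. Fix $j$ so large that, in addition, $\min\Pi_j>\deg\lambda'$ and Proposition \ref{positive} applies to $K_j$. Let $n_*$ be the product of the elements of $\Pi_j$.

If $n_*$ divides $n$, then no element of the support of $y_{K_j}$ other than $n$ lies within $\deg\lambda'$ of $n$. The coefficient of $T^{n+i}$ in $\lambda'\cdot y_{K_j}$ is therefore $c\cdot y_{K_j}(n)$, and it vanishes. Applying a suitable $\Qb$-linear form on $\C_p$, we may replace $c$ by a nonzero vector in $\Qb^I$. This contradicts Proposition \ref{positive}.
\end{proof}

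\section{The independence theorem}\label{proofA}

In this section we prove Theorem \ref{A} and give examples.

\subsection{Linear relations}
\begin{proof}[Proof of Theorem \ref{A} (2)]
Suppose that $\lambda\cdot y=\lambda_0$, where $\lambda_0$ and the components of $\lambda$ lie in $F((T))$ and $F\supset E_0$ is finitely generated. Put $E=F\cap\Qb$. For a generic field $K$, compose the normalized trace $\Qb\to K$ with $\varepsilon_K$, and extend this map $F$-linearly to $F\Qb=F\otimes_E\Qb$.

If $K_x\ne K$, the trace maps $K_x$ into $K_x\cap K$. This field is fixed by a nontrivial normal subgroup of $\Gal(K/E)$, so $\varepsilon_K$ kills it. Likewise the map kills $F$. By \eqref{Sk}, it sends the relation to $\lambda\cdot y_K=0$. Corollary \ref{span} gives $\lambda=0$, and then $\lambda_0=0$.
\end{proof}

\subsection{Separation of generic fields}
From now on $G'$ has one of the types in Theorem \ref{A} (1). Then $W$ has a unique minimal normal subgroup $V$. It is not central, and it contains its centralizer $C_W(V)$. Explicitly:
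\begin{itemize}
\item for $W=\mathfrak S_n$ with $n\ge3$, it is the alternating group, or the four-group if $n=4$;
\item for type $D_{2n+1}$, it is the group of even sign changes;
\item for type $E_6$, it is the simple subgroup of index $2$.
\end{itemize}
An irreducible representation of $W$ is faithful exactly when it has no $V$-invariants. Hence
\begin{equation}\label{eps}
\varepsilon=1-\frac1{|V|}\sum_{w\in V}w.
\end{equation}

For a generic field $K$, let $V_K$ be the minimal normal subgroup of $\Gal(K/E)$. The group $\Gamma_E$ acts on it by conjugation. Write $K\sim K'$ if $V_K$ and $V_{K'}$ are $\Gamma_E$-equivariantly isomorphic. If $K\cap K'=E$, then $K\not\sim K'$, because $\Gamma_K$ acts trivially on $V_K$ and nontrivially on $V_{K'}$.

Let $B_K$ be the compositum of all Galois extensions of $E$ of degree less than $|W|$ and of all generic fields $K'\not\sim K$. Put $N_K=\Gamma_{B_K}$. By construction,
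\begin{equation}\label{fix}
N_K\text{ fixes }K_x\text{ pointwise, unless }K_x\text{ is generic and }K_x\sim K.
\end{equation}

\begin{lemma}\label{disjoint}
The image of $N_K$ in $\Gal(K/E)$ is $V_K$. If $K'\sim K$ and $K'\ne K$, its image in $\Gal(KK'/E)$ is $V_K\times V_{K'}$.
\end{lemma}

\begin{proof}
Say that $V_K$ \emph{occurs} in a finite Galois extension $M/E$ if it is equivariantly isomorphic to a chief factor $V'$ of $H=\Gal(M/E)$. In that case $H/C_H(V')\cong W/C_W(V)$. If $V$ is not abelian, then $C_W(V)=1$. If $V$ is abelian, then $C_W(V)=V$ and $|C_H(V')|\ge|V'|$. In both cases $|H|\ge|W|$.

So $V_K$ occurs in no extension of degree less than $|W|$. Nor does it occur in a generic field $K'\not\sim K$, whose chief factors are $V_{K'}$ and those of a field of smaller degree. By the Jordan--H\"older theorem for groups with operators, a factor which occurs in a compositum occurs in one of its constituents. Hence $V_K$ occurs in no finite Galois subextension of $B_K$.

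Let $K'\sim K$ with $K'\ne K$. The field $K\cap K'$ is a proper Galois subextension of both fields, so it is fixed by $V_K$ and by $V_{K'}$. Thus $V_K\times V_{K'}$ is a normal subgroup of $\Gal(KK'/E)$. By the previous paragraph it acts trivially on $KK'\cap B_K$, so it is contained in the image of $N_K$. The opposite inclusion holds because the fixed fields of $V_K$ in $K$ and of $V_{K'}$ in $K'$ lie in $B_K$. The first assertion is proved in the same way.
\end{proof}

Let $\mu_K$ be the Haar probability measure of $N_K\cap\Gamma_K$ minus that of $N_K$. It is a signed measure on $N_K$ of total mass zero.

\begin{lemma}\label{integral}
We have $y_K=\int_{N_K}(\tau y-y)\,d\mu_K(\tau)$, coefficient by coefficient.
\end{lemma}

\begin{proof}
Let $z\in K_x$. The function $\tau\mapsto\tau z$ is locally constant, so its integral is a finite sum. If $K_x=K$, the integral is $\varepsilon_Kz$ by Lemma \ref{disjoint} and \eqref{eps}. If $K_x\ne K$, then $N_K\cap\Gamma_K$ and $N_K$ have the same image in $\Gal(K_x/E)$, by \eqref{fix} and Lemma \ref{disjoint}. The integral is then zero. Now use \eqref{Sk}.
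\end{proof}

\subsection{Polynomial relations}
\begin{proof}[Proof of Theorem \ref{A} (1)]
Suppose that $(L_k)$ is not free. Take $I$, $F$, $P$ and $E$ from Lemma \ref{relation}, with $E\supset E_0$. Let $d\ge1$ be the degree of $P$. The iterated difference
$$
\widetilde P(\delta_1,\dots,\delta_d)=\sum_{J\subset\{1,\dots,d\}}(-1)^{d-|J|}P\Big(y+\sum_{i\in J}\delta_i\Big)
$$
is the polarization of the part of $P$ of degree $d$. It is a nonzero $d$-linear form on $\C_p((T))^I$.

Take $(K_j)$ from Proposition \ref{generic}. Let $j_1,\dots,j_d$ be distinct, let $\tau_i\in N_{K_{j_i}}$, and put $\delta_i=\tau_iy-y$. The fields $K_{j_i}$ are pairwise inequivalent. By \eqref{fix}, each field $K_x$ is therefore moved by at most one of the $\tau_i$. It follows from \eqref{Sk} that
$$
y+\sum_{i\in J}\delta_i=\Big(\prod_{i\in J}\tau_i\Big)y
$$
for every $J$. Since $P$ vanishes at all $\Gamma_E$-conjugates of $y$, we get $\widetilde P(\delta_1,\dots,\delta_d)=0$. Integrating in each $\tau_i$ and using Lemma \ref{integral}, we obtain
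$$
\widetilde P(y_{K_{j_1}},\dots,y_{K_{j_d}})=0.
$$
By Corollary \ref{span}, there are $d$ disjoint finite sets of indices $j$, each of which gives a basis of $\C_p((T))^I$. Hence $\widetilde P=0$, a contradiction.
\end{proof}

\subsection{Examples}
\begin{proof}[Proof of Corollary \ref{Kl}]
The Kloosterman sheaf of rank $r$ is pure of weight $r-1$, its eigenvalues are algebraic integers, and $\det\Fr_x=q^{n(x)r(r-1)/2}$. For $pr$ odd, its geometric monodromy group is $\mathrm{SL}_r$ \cite[Chapter 11]{Ka88}. Its slopes are $0,1,\dots,r-1$ at every point \cite{Sp80,Wa93}. So (H1)--(H3) hold, $G=\mathrm{GL}_r$, and we may take $Z=\mu_r$.

The Frobenius traces are congruent to $1$ modulo the maximal ideal of $\mathcal O_{\C_p}$, and hence so are the unit roots. A scalar $\zeta=t_xt_{x'}^{-m}$ is therefore congruent to $1$. If $\zeta\in\mu_r$, then $\zeta=1$, since $p\nmid r$. Thus $1$ is admissible.
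\end{proof}

\begin{example}
Let $\cL$ be the primitive cohomology of the universal family of smooth cubic fourfolds, or of smooth surfaces in $\mathbb P^3$ of degree $d\ge7$ with $d\equiv3\bmod4$. The ordinary locus is dense \cite{Il90}, and the geometric monodromy group is the full orthogonal group \cite[Theorem 11.4.9]{KS99}. The rank is $22$ or $(d-1)(d^2-3d+3)$, which is twice an odd number. So Theorem \ref{A} (1) applies to the smallest slope on the ordinary locus.
\end{example}

\section{The case of elliptic curves}\label{ell}

In this section we prove Theorem \ref{B}, in a somewhat more general form. The letter $\ell$ now denotes a variable prime.

\subsection{Settings}
Let $\mathcal E\to X$ be a family of ordinary elliptic curves over a variety over $\F_q$. We write $Q=q^n$. An \emph{ordinary trace} is an integer $t$ with $p\nmid t$ and $t^2<4Q$. We use the following notation:
\begin{itemize}
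\item $m_n(t)$ : the number of $x\in X(\F_Q)$ whose fibre has Frobenius trace $t$;
\item $\alpha_t,\bar\alpha_t$ : the roots of $z^2-tz+Q$, with $v(\alpha_t)=0$;
\item $\delta_t=\alpha_t-\bar\alpha_t$, so that $\delta_t^2=t^2-4Q$ and $\delta_{-t}=-\delta_t$.
\end{itemize}
Consider two conditions on the family.
\begin{itemize}
\item[(M)] There is $N\ge1$ such that, for every $n$, each ordinary elliptic curve over $\F_Q$ whose geometric $N$-torsion points are all rational is $\F_Q$-isogenous to the fibre at a point of $X(\F_Q)$.
\item[(U)] For large $n$, the ratios $m_n(-t)/m_n(t)$, for $m_n(t)>0$, are different from $1$ and take $O(n)$ values.
\end{itemize}

The ordinary locus of $Y_1(N)$ satisfies (M). Its traces are congruent to $Q+1$ modulo $N$. So if $N\nmid2(Q+1)$ for all $n$, then (U) holds, with all the ratios equal to $0$. The ordinary locus of the Legendre family satisfies (M) with $N=4$. For $q\equiv1\bmod4$ it satisfies (U) by Katz's computation \cite[Section 2]{Ka10}: the ratio is never $1$, and it is given by one of finitely many expressions in $\mathrm{ord}_2(t^2-4Q)$.

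We treat two kinds of series $f_k=\exp(\sum_nS_k(n)T^n/n)$ together, namely those with
\begin{equation}\label{kinds}
S_k(n)\equiv\sum_tm_n(t)\,\alpha_t^k\qquad\text{or}\qquad S_k(n)\equiv\sum_tm_n(t)\,\frac{\alpha_t^k}{\alpha_t^2-Q}\pmod{\Q}.
\end{equation}
The $L_k$ are of the first kind. By the trace formula for $U_p$ \cite[Appendix I]{Co97}, the $D_k$ are of the second kind, for $q=p$ and $X$ the ordinary locus of $Y_1(N)$. (The cusps contribute rational numbers.) So Theorem \ref{B} follows from the next theorem.

\begin{theorem}\label{modular}
Assume \textup{(M)}, and let $(f_k)$ be a family of one of the two kinds \eqref{kinds}. Then the $f_k$ with $k>0$ even are free. If \textup{(U)} also holds, then the $f_k$ with $k\ge1$ are free.
\end{theorem}

\subsection{Ramified primes}
For a prime $\ell$, let $n(\ell)\le\infty$ be the least $n$ such that $\mathrm{ord}_\ell(4Q-t^2)$ is odd for some $t$ with $m_n(t)>0$.

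\begin{lemma}\label{many}
Under \textup{(M)}, we have $\#\{\ell:n(\ell)\le n\}\gg q^{n/2}/n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We may assume that $N=N'p^a$ with $p\nmid N'$ and $a\ge1$. Take $n$ even such that $R=q^{n/2}$ is congruent to $1$ modulo $N'^2$ and divisible by $p^a$. Put $u=4$ if $p$ is odd, and $u=1$ if $p=2$. Consider the primes $\ell<R$ with $\ell\nmid2p$ and
$$
u\ell\equiv4\bmod N'^2,\qquad u\ell\equiv1\bmod p^a.
$$
By the prime number theorem for progressions, there are $\gg R/\log R$ of them.

For such an $\ell$, the integer $t=u\ell-2R$ is an ordinary trace, with $t\equiv2\bmod N'^2$ and $t\equiv1\bmod p^a$. By Deuring's theorem \cite{De41}, it is the trace of an elliptic curve over $\F_Q$ whose endomorphism ring is a maximal order. The number $(\alpha_t-1)/N'$ is an algebraic integer, and $\alpha_t\equiv1\bmod p^a$ in $\Z_p$. So the geometric $N$-torsion points of this curve are rational, and $m_n(t)>0$. Finally, $4Q-t^2=u\ell(4R-u\ell)$ is divisible by $\ell$ exactly once.
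\end{proof}

\subsection{Proof of Theorem \ref{modular}}
We can write $S_k(n)\equiv\frac12\sum_tm_n(t)\phi_k(t)\delta_t$ modulo $\Q$, where, according to the kind,
$$
\phi_k(t)=\frac{\alpha_t^k-\bar\alpha_t^k}{\alpha_t-\bar\alpha_t}\qquad\text{or}\qquad\phi_k(t)=\frac{\alpha_t^{k-1}+\bar\alpha_t^{k-1}}{t^2-4Q}.
$$
For fixed $n$, the function $\phi_k$ is a polynomial in $t$ of degree exactly $k-1$ with rational coefficients, divided in the second case by $t^2-4Q$. Moreover $\phi_k(-t)\delta_{-t}=(-1)^k\phi_k(t)\delta_t$.

Suppose that the family is not free, and take $F$, $E$, $c$ and $n_0$ from Lemma \ref{first}. Embed $F$ into $\C$ and apply Lemma \ref{dominant}. After increasing $n_0$, the $c_k(n)$ are not all zero for each $n>n_0$. Call an ordinary trace $t$ \emph{twinned} if $\delta_{t'}/\delta_t\in E$ for some ordinary trace $t'\ne\pm t$. Only finitely many squarefree integers are squares in $E$. So by Lemma \ref{twins} there are $O(Q^{2/5})$ twinned traces.

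Let $\ell$ be an odd prime which is unramified in $E$, and suppose that $n=n(\ell)$ satisfies $n_0<n<\infty$. This excludes only finitely many of the primes with $n(\ell)<\infty$. Take $\sigma$ in an inertia group at $\ell$ with $\sigma\sqrt\ell=-\sqrt\ell$. Then $\sigma\in\Gamma_E$, and $\sigma$ changes the sign of $\delta_t$ exactly when $\mathrm{ord}_\ell(4Q-t^2)$ is odd. By the definition of $n(\ell)$, it fixes $y(m)$ for $m<n$. Lemma \ref{first} gives
$$
\sum_{\mathrm{ord}_\ell(4Q-t^2)\text{ odd}}m_n(t)\Big(\sum_kc_k(n)\phi_k(t)\Big)\delta_t=0.
$$
Choose a $t$ in this sum with $m_n(t)>0$. Square roots of elements in distinct classes of $F^\times/F^{\times2}$ are linearly independent over $F$. So if $t$ is not twinned, the terms for $t$ and $-t$ add up to zero:
\begin{equation}\label{roots}
\sum_kc_k(n)\big(1+(-1)^k\rho\big)\phi_k(t)=0,\qquad\rho=m_n(-t)/m_n(t)\ge0.
\end{equation}
If all $k$ are even, we can cancel $1+\rho$. Then $t$ is a root of a nonzero polynomial of bounded degree which depends only on $n$. Under (U), equation \eqref{roots} makes $t$ a root of one of $O(n)$ such polynomials.

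In all cases $\ell$ divides $4Q-t^2$ for some $t$ in a set of $O(Q^{2/5})$ traces, and this set does not depend on $\ell$. Each number $4Q-t^2$ has $O(n)$ prime factors. Summing over the possible values of $n(\ell)$, we get
$$
\#\{\ell:n(\ell)\le n\}=O(nq^{2n/5}).
$$
This contradicts Lemma \ref{many}. \qed

\appendix
\section{Twinned traces}

\begin{lemma}\label{twins}
Let $h$ be a squarefree positive integer and $Q$ a power of $p$. There are $O_h(Q^{2/5})$ ordinary traces $t$ for which some ordinary trace $t'\ne\pm t$ satisfies $(4Q-t^2)(4Q-t'^2)\in h\,\Q^{\times2}$.
\end{lemma}

\begin{proof}
Write $4Q-t^2=\Delta b^2$ and $4Q-t'^2=\Delta'b'^2$, with $\Delta$ and $\Delta'$ squarefree and $b,b'\ge1$. Then $\Delta'/\Delta=h_1/h_2$ for some factorization $h=h_1h_2$, and each of $\Delta,\Delta'$ determines the other. In $\Q(\sqrt{-\Delta})$, the ideal $(\alpha_t)$ is the power of norm $Q$ of the prime above $p$ which is not induced by $v$. So $\Delta$ determines $\alpha_t$ up to a unit, and at most six traces $t$ have a given $\Delta$.

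We first count the traces with $b>Q^{1/8}$. If $b>Q^{1/3}$, then $\Delta<4Q^{1/3}$, which gives $O(Q^{1/3})$ traces. For a given $b$, which is prime to $p$, the congruence $t^2\equiv4Q\bmod b^2$ has $O(Q^\epsilon)$ solutions. So the range $Q^{1/8}<b\le Q^{1/3}$ contributes
$$
\ll Q^\epsilon\sum_b\big(Q^{1/2}b^{-2}+1\big)\ll Q^{3/8+\epsilon}.
$$
Each $t'$ corresponds to at most six $t$, so the same bound holds for the $t$ with $b'>Q^{1/8}$.

It remains to treat $b,b'\le Q^{1/8}$. Put $u=h_1b'^2$ and $u'=h_2b^2$. There are $O_h(Q^{1/4})$ such pairs. We have $u'(4Q-t'^2)=u(4Q-t^2)$, and $u\ne u'$ because $t'\ne\pm t$. Hence
$$
(ut)^2-uu't'^2=4Qu(u-u')\ne0.
$$
This equation has $O_h(Q^\epsilon)$ solutions with $|t|,|t'|<2Q^{1/2}$. If $uu'$ is a square, this is the divisor bound. Otherwise the element $ut+t'\sqrt{uu'}$ generates one of $O_h(Q^\epsilon)$ ideals of a real quadratic field. Each ideal has $O_h(\log Q)$ generators of the permitted size, since a fundamental unit is at least $(1+\sqrt5)/2$. The total number of traces is thus $O_h(Q^{3/8+\epsilon})$.
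\end{proof}

\end{document}
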